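\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks, linkcolor=black, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\dbar}{\bar{\partial}}

\title[1-forms without zeros in Kodaira codimension one]{Holomorphic 1-forms without zeros in Kodaira codimension one via the $\partial\bar{\partial}$-lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

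\begin{document}
\begin{abstract}
    We give a short proof, based on the $\partial\dbar$-lemma, of Pietig's structure theorem for compact K\"ahler manifolds of Kodaira codimension one with a nowhere vanishing holomorphic 1-form.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
By a theorem of Popa and Schnell \cite{PS14}, a smooth complex projective variety $X$ with a holomorphic 1-form without zeros satisfies $\kappa(X)\leq\dim X-1$. Their proof, like its simplification by Wei \cite{Wei17}, relies on Hodge modules. Villadsen \cite{Vil21} replaced these by Simpson's theory of cohomology jump loci. The varieties that attain the bound were described by Hao.
\begin{theorem}[{\cite[Thm.~1.3]{Hao22}}]\label{Hao}
    Suppose that a smooth complex projective variety $X$ with $\kappa(X)=\dim X-1$ carries a holomorphic 1-form without zeros. Then every minimal model of $X$ has a finite quasi-\'etale cover whose $\mathbb{Q}$-factorializations split into an elliptic curve and a minimal model of general type.
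\end{theorem}
For extensions to several 1-forms and to other Kodaira dimensions, see \cite{CCH23,Chu24,HWZ24}. The K\"ahler analogue is due to Pietig \cite[Thm.~1.2]{Pie25}, and the purpose of this paper is to prove it by classical means. Theorem~\ref{precise_main_result} below is a more explicit form of the statement.
\begin{theorem}\label{main_result}
    Suppose that a compact K\"ahler manifold $X$ with $\kappa(X)=\dim X-1$ carries a holomorphic 1-form without zeros. Then some finite \'etale cover of $X$ is bimeromorphic to the total space of an elliptic fiber bundle $Z\rightarrow B$, where the monodromy is trivial and $B$ is a smooth projective variety of general type.
\end{theorem}
\begin{remark}
    The bundle need not become a product on any finite \'etale cover \cite[Rem.~3.6]{Pie25}.
\end{remark}

\subsection{Outline of the argument}
There are two things to prove: the Albanese morphism does not contract the general fiber of the Iitaka fibration, and this property forces the bundle structure. In \cite{Pie25}, the first is reduced to the projective case by algebraic approximation, and the second is proved by studying equivariant Weierstra{\ss} and tautological models. Later, Pietig \cite{Pie26} carried Villadsen's proof over to K\"ahler manifolds and obtained a structure theorem in arbitrary Kodaira dimension. The latter assumes a good minimal model and uses Saito's decomposition theorem for K\"ahler morphisms.

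We use none of the results mentioned so far. Our tools are the Iitaka fibration, resolution of singularities, the $\partial\dbar$-lemma, Serre vanishing and textbook facts of a similar kind.

Let $\omega$ be a holomorphic 1-form without zeros. Taking a root of a pluricanonical form yields a nonzero holomorphic form $\sigma$ of top degree on a cover of $X$. Integration by parts shows that $\bar\omega\wedge\sigma$ is never $\dbar$-exact (Lemma~\ref{key_lemma}). On the other hand, if $\omega$ comes from the base of the Iitaka fibration, then Serre vanishing on that base provides a $\dbar$-primitive for a suitable choice of the pluricanonical form (Proposition~\ref{zeros}). Hence the general fiber maps, with some degree $N$, onto a translate of an elliptic curve $E\subset A:=\Alb(X)$. We now pull back $X$ along multiplication by $N$ on $A$. On this \'etale cover the degree drops to one, so the cover is bimeromorphic to a pullback of the bundle $A\rightarrow A/E$.

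Several ingredients are borrowed. The cyclic cover, and the comparison of the complexes given by $\omega\wedge-$ on $X$ and on the cover, come from Popa and Schnell \cite{PS14}, who follow Viehweg and Zuo \cite{VZ01}. The repeated use of the $\partial\dbar$-lemma adapts the degeneration argument of Green and Lazarsfeld \cite[Sec.~3]{GL87}. The construction of the bundle is modeled on the structure theorems of Ueno \cite[Thm.~10.9]{Uen75} and Kawamata \cite[Thm.~13]{Kaw81}, and a fiber product with the Albanese torus also appears in \cite{Pie26}. What we believe to be new is that one $\dbar$-equation on the base replaces generic vanishing and jump loci, and that one explicit \'etale cover replaces the analysis of singular fibers and monodromy.

\subsection{Conventions and notation}
Manifolds are connected, morphisms are holomorphic, and a modification is a proper bimeromorphic morphism. We write $\K_X$ for the canonical bundle of $X$, and $\AAA^{p,q}(X,\LL)$ for the space of smooth $(p,q)$-forms with values in a holomorphic line bundle $\LL$. If $f\colon X\rightarrow Y$ is a surjective morphism of compact complex manifolds, then $Y^*\subset Y$ denotes its set of regular values. This set is Zariski open, dense and connected.

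\section{Preliminaries}
\subsection{K\"ahler manifolds}
We use the following standard facts about a compact K\"ahler manifold $M$.
\begin{enumerate}[label=(K\arabic*)]
    \item\label{K_ddbar} Holomorphic forms on $M$ are closed. A $(p,q)$-form that is $\partial$-exact and $\dbar$-closed equals $\dbar\partial\gamma$ for some $(p-1,q-1)$-form $\gamma$ \cite[Prop.~6.17]{Voi02}.
    \item\label{K_res} Projectivized vector bundles over $M$ and blow-ups of $M$ along submanifolds are K\"ahler \cite[Prop.~3.18, 3.24]{Voi02}. Hence, by Hironaka's theorem (see \cite{BM97}), every irreducible closed analytic subset of $M$ has a K\"ahler resolution.
    \item\label{K_alb} Every holomorphic 1-form on $M$ is the pullback of a holomorphic 1-form under the Albanese morphism $\mathrm{alb}_M\colon M\rightarrow\Alb(M)$ \cite[Sec.~12.1]{Voi02}.
\end{enumerate}

\subsection{The Iitaka fibration}
\begin{proposition}\label{Iitaka}
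    Let $X$ be a compact K\"ahler manifold with $\kappa(X)>0$. There are a modification $\mu\colon X'\rightarrow X$, with $X'$ a K\"ahler manifold, and a surjective morphism $f\colon X'\rightarrow Y$ with connected fibers onto a smooth projective variety of dimension $\kappa(X)$, with the following properties.
    \begin{enumerate}[label=(\roman*)]
        \item The fibers of $f$ over a dense subset of $Y^*$ have Kodaira dimension zero.
        \item\label{Iitaka_section} There are an ample line bundle $\HH$ on $Y$ and an integer $m\geq1$ such that $H^0(X',\mu^*\K_X^m\otimes f^*\HH^\vee)\neq0$.
    \end{enumerate}
\end{proposition}
\begin{proof}
    Apart from \ref{Iitaka_section}, this is Iitaka's fibration theorem \cite[Thm.~5.10, 6.11]{Uen75}. Here $Y$ is a resolution of the image of the $d$-th pluricanonical map for a suitable $d$, and $X'$ is obtained from $X$ by blow-ups along submanifolds. Let $\mathcal{M}$ be the pullback of $\OO(1)$ to $Y$. The fixed part of the linear system $\mu^*|\K_X^d|$ gives a nonzero section of $\mu^*\K_X^d\otimes f^*\mathcal{M}^\vee$. Fix an ample $\HH$. As $\mathcal{M}$ is big, $\mathcal{M}^k\otimes\HH^\vee$ has a nonzero section for some $k\geq1$ \cite[Prop.~2.2.6]{Laz04}. So \ref{Iitaka_section} holds with $m=dk$.
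\end{proof}

\section{Elliptic fibrations and morphisms to tori}
\begin{lemma}\label{subtorus}
    Let $f\colon X'\rightarrow Y$ be a surjective morphism of compact complex manifolds whose fibers $F_y$, $y\in Y^*$, are connected curves of genus one. Let $a\colon X'\rightarrow A$ be a morphism to a complex torus. Then there is a subtorus $E\subset A$ of dimension at most one, with quotient map $q\colon A\rightarrow A/E$, such that the following hold.
    \begin{enumerate}[label=(\roman*)]
        \item For all $y\in Y^*$, the image $a(F_y)$ is a translate of $E$. If $E\neq0$, then the degree $N$ of $F_y\rightarrow a(F_y)$ does not depend on $y$.
        \item There is a morphism $b\colon Y\rightarrow A/E$ with $q\circ a=b\circ f$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Write $A=V/\Lambda$. By Ehresmann's theorem, the image $\Gamma\subset\Lambda$ of $H_1(F_y,\Z)$ is the same for all $y\in Y^*$. A morphism of complex tori is a homomorphism followed by a translation. Thus $a(F_y)$ is a translate of the subtorus $E$ whose tangent space is the real span $\Gamma_{\mathbb{R}}\subset V$ of $\Gamma$. If $E\neq0$, the degree is $[\Lambda\cap\Gamma_{\mathbb{R}}:\Gamma]$. This proves (i).

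    By (i), the image of $(f,q\circ a)\colon X'\rightarrow Y\times A/E$ is the graph of a morphism over $Y^*$. Being an irreducible compact analytic set, it is the graph of a meromorphic map $b\colon Y\dashrightarrow A/E$. Such a map is holomorphic. Indeed, its indeterminacy locus has codimension at least two, so the complement of this locus in a small ball is simply connected. There $b$ lifts to the universal cover of $A/E$, and the lift extends to the ball by Hartogs' theorem.
\end{proof}

\section{Zeros of holomorphic 1-forms}
The following lemma is the only place where the absence of zeros enters.
\begin{lemma}\label{key_lemma}
    Let $\nu\colon W\rightarrow X$ be a morphism between compact K\"ahler manifolds of dimension $n$, and let $\omega$ be a holomorphic 1-form on $X$ without zeros. Let $\sigma\in H^0(W,\K_W)$ be the image of a section $\rho\in H^0(W,\nu^*\K_X)$ under the natural map $\nu^*\K_X\rightarrow\K_W$. If $\nu^*\bar\omega\wedge\sigma$ is $\dbar$-exact, then $\sigma=0$.
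\end{lemma}
\begin{proof}
    Put $\eta:=\nu^*\omega$. For $\alpha\in\AAA^{p,q}(X,\K_X^\vee)$, the product $\alpha_W:=\rho\cdot\nu^*\alpha$ is an ordinary $(p,q)$-form on $W$, and we have
    \begin{equation*}
        (\dbar\alpha)_W=\dbar(\alpha_W),\qquad(\omega\wedge\alpha)_W=\eta\wedge\alpha_W.
    \end{equation*}
    Since $\omega$ has no zeros, there is a smooth vector field $v$ of type $(1,0)$ on $X$ with $\omega(v)=1$. Contraction with $v$ shows that
    \begin{equation}\label{Koszul}
        \alpha=\omega\wedge\iota_v\alpha\qquad\text{whenever}\qquad\omega\wedge\alpha=0.
    \end{equation}
    We construct forms $\alpha_k\in\AAA^{n-k,k}(X,\K_X^\vee)$ and $\beta_k\in\AAA^{k,n-k}(W)$ for $0\leq k\leq n$ such that
    \begin{equation}\label{conditions}
        \dbar\alpha_k=0,\qquad\omega\wedge\alpha_k=0,\qquad\eta\wedge\beta_k\text{ is $\partial$-exact and $\dbar$-closed}.
    \end{equation}
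    Let $\alpha_0$ be the section $1$ of $\K_X\otimes\K_X^\vee$, so that $(\alpha_0)_W=\sigma$, and let $\beta_0:=\bar\sigma$. The form $\eta\wedge\bar\sigma$ is $\partial$-exact because its conjugate is $\dbar$-exact, and it is $\dbar$-closed because it has type $(1,n)$. So \eqref{conditions} holds for $k=0$.

    Suppose that \eqref{conditions} holds for some $k<n$. By \ref{K_ddbar}, we can write $\eta\wedge\beta_k=\dbar\partial\gamma$. Set
    \begin{equation*}
        \alpha_{k+1}:=\dbar(\iota_v\alpha_k),\qquad\beta_{k+1}:=\partial\gamma.
    \end{equation*}
    Then $\dbar\alpha_{k+1}=0$, and $\omega\wedge\alpha_{k+1}=-\dbar\alpha_k=0$ by \eqref{Koszul}. Since $\eta$ is closed and holomorphic,
    \begin{equation*}
        \eta\wedge\beta_{k+1}=-\partial(\eta\wedge\gamma),\qquad\dbar(\eta\wedge\beta_{k+1})=-\eta\wedge\eta\wedge\beta_k=0.
    \end{equation*}
    So \eqref{conditions} holds for $k+1$.

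    By \eqref{Koszul}, the identity $\eta\wedge\beta_k=\dbar\beta_{k+1}$, and Stokes' theorem,
    \begin{equation*}
        \int_W(\alpha_k)_W\wedge\beta_k=(-1)^{n-1}\int_W(\iota_v\alpha_k)_W\wedge\dbar\beta_{k+1}=-\int_W(\alpha_{k+1})_W\wedge\beta_{k+1}.
    \end{equation*}
    Finally, $\alpha_n$ has type $(0,n)$, so $\iota_v\alpha_n=0$, and $\alpha_n=0$ by \eqref{Koszul}. All these integrals therefore vanish. For $k=0$ this says $\int_W\sigma\wedge\bar\sigma=0$, and hence $\sigma=0$.
\end{proof}

\begin{proposition}\label{zeros}
    Let $\mu\colon X'\rightarrow X$ be a modification of compact K\"ahler manifolds, and let $f\colon X'\rightarrow Y$ be a morphism to a smooth projective variety. Assume that $\mu^*\K_X^m\otimes f^*\HH^\vee$ has a nonzero section $t$ for some $m\geq1$ and some ample line bundle $\HH$ on $Y$. If $\omega\in H^0(X,\Omega_X^1)$ satisfies $\mu^*\omega=f^*\tau$ for some $\tau\in H^0(Y,\Omega_Y^1)$, then $\omega$ has a zero.
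\end{proposition}
\begin{proof}
    After replacing $t$ by a power, and $m$ and $\HH$ accordingly, we may assume that $\HH$ is very ample and, by Serre vanishing, that $H^1(Y,\HH)=0$. By Bertini's theorem, there is a section $h\in H^0(Y,\HH)$ such that $f^*h$ is transverse to the zero section of $f^*\HH$. Put $\LL:=\mu^*\K_X$ and $s:=t\cdot f^*h\in H^0(X',\LL^m)$.

    The cyclic cover $\{\xi\in\LL\mid\xi^m=s\}$ is a compact hypersurface in the K\"ahler manifold $\mathbb{P}(\LL\oplus\OO_{X'})$, finite over $X'$. Using \ref{K_res}, choose a K\"ahler resolution $W$ of one of its irreducible components. We obtain a generically finite surjection $\pi\colon W\rightarrow X'$ and a section $\rho\in H^0(W,\pi^*\LL)$ with $\rho^m=\pi^*s$. Put $\nu:=\mu\circ\pi$ and $g:=f\circ\pi$. The image $\sigma\in H^0(W,\K_W)$ of $\rho$ is nonzero, because $s\neq0$ and $\nu$ is generically \'etale.

    We claim that the meromorphic section $\sigma_1:=\sigma/g^*h$ of $\K_W\otimes g^*\HH^\vee$ is holomorphic. Each point of $X'$ has a coordinate neighborhood on which $\LL$ and $f^*\HH$ have frames such that $f^*h$ is either $1$ or the coordinate $z_1$. The map $\LL\rightarrow\K_{X'}$ sends the frame of $\LL$ to $J\,dz$, where $J$ is holomorphic and $dz=dz_1\wedge\dots\wedge dz_n$. In these frames $\sigma=\rho\cdot\pi^*(J\,dz)$ and $|\rho|^m=\pi^*|t\cdot f^*h|$. So for a relatively compact open subset $U$ of this neighborhood,
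    \begin{equation*}
        \int_{\pi^{-1}(U)}|\sigma_1\wedge\bar\sigma_1|=\deg(\pi)\int_U|J|^2\,|t|^{2/m}\,|f^*h|^{2/m-2}\,|dz\wedge d\bar z|.
    \end{equation*}
    This is finite, as $2/m-2>-2$. A meromorphic form of top degree is not square integrable near a general point of its polar divisor, so the claim follows.

    Since $\tau$ is closed, the form $h\bar\tau\in\AAA^{0,1}(Y,\HH)$ is $\dbar$-closed. As $H^1(Y,\HH)=0$, it equals $\dbar u$ for a smooth section $u$ of $\HH$. By the claim, $g^*u\cdot\sigma_1$ is a smooth form on $W$, and
    \begin{equation*}
        \nu^*\bar\omega\wedge\sigma=g^*(h\bar\tau)\wedge\sigma_1=\dbar(g^*u\cdot\sigma_1).
    \end{equation*}
    If $\omega$ had no zeros, Lemma~\ref{key_lemma} would give $\sigma=0$, a contradiction.
\end{proof}
\begin{remark}
    For $X'=X$ and $Y$ an abelian variety, Proposition~\ref{zeros} recovers \cite[Thm.~2.1]{PS14} and the corresponding statement for K\"ahler manifolds in \cite[Thm.~1.3]{Pie26}.
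\end{remark}

\section{Proof of the Main Result}
\begin{theorem}\label{precise_main_result}
    Suppose that a compact K\"ahler manifold $X$ of dimension $n$ with $\kappa(X)=n-1$ carries a holomorphic 1-form $\omega$ without zeros, and put $A:=\Alb(X)$. Then there are an elliptic curve $E\subset A$, a smooth projective variety $B$ of general type and of dimension $n-1$, and a morphism $B\rightarrow A/E$, such that a finite \'etale cover $\tilde X$ of $X$ is bimeromorphic to
    \begin{equation*}
        Z:=B\times_{A/E}A.
    \end{equation*}
\end{theorem}
As a pullback of $A\rightarrow A/E$, the projection $Z\rightarrow B$ is a holomorphic principal $E$-bundle. Its monodromy is trivial, since translations act trivially on $H^1(E,\Z)$. Thus Theorem~\ref{precise_main_result} implies Theorem~\ref{main_result}. If we write $E=\C/\Lambda_E$, the transition functions define a class $\theta\in H^1(B,\OO_B/\Lambda_E)$, and $Z$ is the torsor denoted by $(B\times E)^\theta$ in \cite[Thm.~5.1]{Pie25}.

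\begin{proof}[Proof of Theorem~\ref{precise_main_result}]
    If $n=1$, then $X$ is an elliptic curve and we take $B$ to be a point. Assume $n\geq2$. Let $\mu\colon X'\rightarrow X$ and $f\colon X'\rightarrow Y$ be as in Proposition~\ref{Iitaka}. The fibers $F_y$ over $Y^*$ are curves, all of the same genus, and this genus is one. Apply Lemma~\ref{subtorus} to $a:=\mathrm{alb}_X\circ\mu$ to obtain $E$, $q$ and $b$.

    \begin{step}
        \emph{The subtorus $E$ is an elliptic curve.} Otherwise $E=0$ and $a=b\circ f$. By \ref{K_alb}, $\mu^*\omega$ is then the pullback of a holomorphic 1-form on $Y$. By Propositions~\ref{Iitaka}\,\ref{Iitaka_section} and~\ref{zeros}, $\omega$ has a zero, contrary to our assumption.
    \end{step}

    \begin{step}
        \emph{The \'etale cover.} Let $N$ be the degree of $F_y\rightarrow a(F_y)$, and let $\tilde X$ be a connected component of
        \begin{equation*}
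            \{(x,z)\in X\times A\mid\mathrm{alb}_X(x)=Nz\}.
        \end{equation*}
        This is a finite \'etale cover of $X$. Its modification $\tilde X':=X'\times_X\tilde X$ is a connected component of $\{(x,z)\in X'\times A\mid a(x)=Nz\}$. Denote the two projections by $p\colon\tilde X'\rightarrow X'$ and $\tilde a\colon\tilde X'\rightarrow A$.

        Let $y\in Y^*$, and let $C$ be a connected component of the smooth curve $p^{-1}(F_y)$. We claim that $\tilde a$ maps $C$ isomorphically onto a translate of $E$. Pick a point $(x,z)\in C$ and take $x$ as the origin of $F_y$. Then $a-a(x)\colon F_y\rightarrow E$ is an isogeny of degree $N$. Its dual isogeny $\psi\colon E\rightarrow F_y$ satisfies
        \begin{equation*}
            a(\psi(e))=a(x)+Ne=N(z+e)\qquad\text{for all }e\in E.
        \end{equation*}
        Hence $e\mapsto(\psi(e),z+e)$ embeds $E$ into $C$. As $C$ is a connected smooth curve, this embedding is an isomorphism. Its composition with $\tilde a$ is translation by $z$, which proves the claim.
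    \end{step}

    \begin{step}
        \emph{The bundle.} Let $\tilde f\colon\tilde X'\rightarrow B_0$, followed by $B_0\rightarrow Y$, be the Stein factorization of $f\circ p$. The normal variety $B_0$ is finite over $Y$, hence projective of dimension $n-1$. Since $N\cdot(q\circ\tilde a)=b\circ f\circ p$, the morphism $q\circ\tilde a$ takes only finitely many values on each fiber of $\tilde f$. These fibers are connected, so it is constant on them. As $\tilde f_*\OO_{\tilde X'}=\OO_{B_0}$, we obtain a commutative square of morphisms
        \[\begin{tikzcd}
            \tilde X' \arrow[r,"\tilde a"] \arrow[d,"\tilde f"'] & A \arrow[d,"q"]\\
            B_0 \arrow[r] & A/E.
        \end{tikzcd}\]
        The fiber product $B_0\times_{A/E}A$ is a principal $E$-bundle over $B_0$, so it is normal and irreducible. Over the preimage of $Y^*$ in $B_0$, the fibers of $\tilde f$ are the curves $C$ of Step~2. Hence
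        \begin{equation*}
            (\tilde f,\tilde a)\colon\tilde X'\longrightarrow B_0\times_{A/E}A
        \end{equation*}
        is bijective over this dense Zariski open set, and is therefore bimeromorphic. Choose a projective resolution $B\rightarrow B_0$. Then $\tilde X$ is bimeromorphic to $Z:=B\times_{A/E}A$.
    \end{step}

    \begin{step}
        \emph{The base is of general type.} The action of $E$ trivializes the relative tangent bundle of $Z\rightarrow B$, so $\K_Z$ is the pullback of $\K_B$. The fibers are compact and connected, so $Z$ and $B$ have the same plurigenera. Since pluricanonical forms on $X$ pull back to $\tilde X$, we conclude that
        \begin{equation*}
            \kappa(B)=\kappa(Z)=\kappa(\tilde X)\geq\kappa(X)=n-1=\dim B.
        \end{equation*}
    \end{step}
    This completes the proof.
\end{proof}

\end{document}
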